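\documentclass[10pt,twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Observability of the Higgs mode as a bound state in a resonant Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the amplitude spectral function of a resonant Fermi superfluid beyond the Gaussian approximation, in which the Higgs mode is only an edge singularity at twice the gap $\Delta$. In two controlled expansions we find that the exchange of a Bogoliubov boson between two quasiparticles is a leading-order effect. It replaces the edge by a narrow line below $2\Delta$. For the unitary gas in $4-\epsilon$ dimensions, the leading-order binding energy lies between $\epsilon^2\Delta$ and $1.44\,\epsilon^2\Delta$, and the width is of order $\epsilon^4\Delta$. The line persists to negative chemical potential on the BEC side, and at low temperature it acquires a width proportional to $T^3$. In three dimensions, at a narrow Feshbach resonance with range parameter $R_*$, the binding energy is asymptotically between $2.39$ and $3.17$ times $\Delta/k_FR_*$. The Higgs mode is thus a well-defined excitation in a regime where the dynamics of the order parameter has no Lorentz invariance.
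\end{abstract}
\maketitle

\section{Introduction}
The order parameter of a superfluid can fluctuate in phase and in amplitude. The phase fluctuation gives the Goldstone mode, and the amplitude fluctuation is called the Higgs mode \cite{Pekker}. The latter has been seen in superconductors \cite{Littlewood,Matsunaga} and in lattice bosons near the Mott transition \cite{Endres}, where the effective dynamics is approximately Lorentz invariant. A resonant Fermi gas has no such invariance. Nevertheless, amplitude oscillations have been detected there as well \cite{Behrle,Dyke}.

Han, Liu and Hu \cite{Han} computed the amplitude spectral function of this gas from Gaussian fluctuations about the mean field. They found a sharp feature at $2\Delta$ that survives at unitarity. The nature of this feature in the Gaussian theory is now well understood. At zero momentum it is a divergence $(\omega-2\Delta)^{-1/2}$ at the edge of the pair-breaking continuum, and there is no pole \cite{Volkov,Gurarie,Kurkjian}. At nonzero momentum there is a damped pole on an unphysical sheet. It exists for positive chemical potential, and its residue vanishes with the momentum \cite{Kurkjian}.

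A Higgs pole below the continuum has been obtained in other settings. These include coupling to a charge density wave \cite{Littlewood}, energy-dependent pairing kernels \cite{Barankov,Althuser}, the Gutzwiller approximation to the Hubbard model \cite{Lorenzana}, and Eliashberg theory \cite{Dzero}. The closest work is that of Tian, Tsuji and Manske \cite{Tian}. They found a subgap pole from one-loop amplitude fluctuations in a weakly coupled superconductor, with the phase mode omitted. These calculations do not cover the resonant continuum gas, where amplitude and phase are strongly mixed and the gapless phonons provide a decay channel.

In this work we treat the resonant gas in two limits that have a small parameter. One is the unitary gas in $d=4-\epsilon$ dimensions \cite{NS1,NS2}. The other is the three-dimensional gas at a narrow Feshbach resonance \cite{GR}. In both, the quasiparticle band is so flat that the weak attraction mediated by the condensate must be summed to all orders. We show that this attraction binds the Higgs mode, and we obtain its energy, spectral weight and width. The mediated attraction itself is familiar from Bose-Fermi mixtures \cite{Bijlsma}, polarized Fermi superfluids \cite{Bulgac} and bipolarons \cite{Naidon}. The bound state is analogous to the two-roton state of helium \cite{Ruvalds}.

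The remaining sections are arranged as follows. Sec.~\ref{sec:model} introduces the model and reduces the problem near $2\Delta$ to a two-body Hamiltonian. Sec.~\ref{sec:T0} gives the spectral function at zero temperature, and Sec.~\ref{sec:T} the thermal width. Sec.~\ref{sec:con} summarizes the results and their limits. Two appendices contain the quasiparticle self-energy and the proofs of the eigenvalue bounds.

\section{Path integral description of the resonant gas\label{sec:model}}
We set $\hbar=k_B=1$ and write $e_{\bf k}=k^2/2m$, $b_{\bf q}=q^2/4m$ and $\int_{\bf k}=\int d^dk/(2\pi)^d$. Both systems are described by the action
\bea
S&=&\int d\tau\, d^dx\Big\{\bar\psi_\sigma\Big(\partial_\tau-\frac{\nabla^2}{2m}-\mu\Big)\psi_\sigma\nn\\
&&+\frac{1}{g^2}\phi^*\Big(\partial_\tau-\frac{\nabla^2}{4m}-2\mu+\nu\Big)\phi\nn\\
&&-(\phi\,\bar\psi_\uparrow\bar\psi_\downarrow+{\rm c.c.})\Big\},\label{eq:S}
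\eea
in dimensional regularization. The scattering length is infinite at $\nu=0$. In $d=3$ this is the two-channel model \cite{GR}, with $g^2=4\pi/m^2R_*$ and effective range $-2R_*$.

For the contact interaction in $d=4-\epsilon$ we use the following result of Nishida and Son (Sec.~III of Ref.~\cite{NS2}). The gas is described by Eq.~(\ref{eq:S}) with $g^2=8\pi^2\epsilon/m^2$ at leading order, together with counterterms that cancel the $1/\epsilon$ poles of the boson self-energy. No other divergence affects the diagrams used below, and each pair of vertices carries a factor $\epsilon$. On the BEC side $-\nu$ is the binding energy of the molecule.

We write $\phi=\Delta_0+g\varphi$. As in Ref.~\cite{Han}, the amplitude fluctuation is $\delta_a=g(\varphi+\varphi^*)/\sqrt2$, and $A_{aa}(\omega,{\bf k})$ is $-1/\pi$ times the imaginary part of its retarded propagator. A modulation of the interaction couples to $|\phi|^2$, and so to $\delta_a$.

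For $|\mu|\ll\Delta_0$ the mean-field grand potential is $\Omega=(\nu-2\mu)\Delta_0^2/g^2+\int_{\bf k}(e_{\bf k}+\Delta_0^2/2e_{\bf k}-E_{\bf k})$, where $E_{\bf k}=(e_{\bf k}^2+\Delta_0^2)^{1/2}$. The saddle point and the stiffness $M=g^2\Omega''/2$ are given by
\be
\frac{2\mu-\nu}{g^2}=\int_{\bf k}\Big(\frac1{2e_{\bf k}}-\frac1{2E_{\bf k}}\Big),\quad
M=\frac{g^2\Delta_0^2}{2}\int_{\bf k}\frac1{E_{\bf k}^3}.\label{eq:gap}
\ee
Near $d=4$ this gives $M=2\mu-\nu=\epsilon\Delta_0$. In both systems $\mu/\Delta_0$ is of order $g^2$ on resonance, as assumed.

We denote the true quasiparticle gap by $\Delta=\Delta_0[1+O(g^2)]$. For $e_{\bf p}\ll\Delta$ the quasiparticle energy is
\be
{\cal E}_{\bf p}=\Delta+\frac{(e_{\bf p}-\mu_*)^2-\mu_*^2\,\theta(-\mu_*)}{2\Delta},\label{eq:disp}
\ee
where $\mu_*-\mu$ comes from the one-loop self-energy and is at most of order $g^2$. Appendix~\ref{app:A} shows that $\mu_*=\mu+O(\epsilon^2\ln\epsilon)$ near four dimensions. This differs from the published value $\mu+\epsilon\Delta_0/2$ \cite{NS2,NS3} by an infrared term that we identify there.

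The coherence factors are $u_{\bf p}^2,v_{\bf p}^2=(1\pm e_{\bf p}/E_{\bf p})/2$. A slow quasiparticle $\gamma_\sigma$ couples to ${\rm Re}\,\phi$ with strength $u_{\bf p}v_{\bf p'}+v_{\bf p}u_{\bf p'}\simeq1$. After the modes with momenta of order $k_\Delta=\sqrt{2m\Delta}$ are integrated out, the action is therefore
\bea
S_{\rm eff}&=&\int d\tau\, d^dx\Big\{\varphi^*\Big(\partial_\tau-\frac{\nabla^2}{4m}\Big)\varphi+\frac M4(\varphi+\varphi^*)^2\nn\\
&&+\bar\gamma_\sigma\Big[\partial_\tau+{\cal E}_{-i\nabla}+\frac g2(\varphi+\varphi^*)\Big]\gamma_\sigma\Big\}.\label{eq:Seff}
\eea
The boson term is of first order in time and has no Lorentz invariance. It contains a single branch, $\omega_{\bf q}^2=b_{\bf q}(b_{\bf q}+M)$. The propagator of $\varphi+\varphi^*$ is $2b_{\bf q}/(\omega_n^2+\omega_{\bf q}^2)$, so static exchange gives the attraction
\be
V({\bf q})=-\frac{g^2/2}{b_{\bf q}+M}.\label{eq:V}
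\ee
The Gaussian theory retains only the annihilation of two quasiparticles into a boson. It does not contain Eq.~(\ref{eq:V}).

We now define the small parameter $\eta$ by
\be
g^2=c_d\,\eta^{6-d}\frac{\Delta^2}{k_\Delta^d},\qquad c_3=4\pi,\quad c_4=16\pi^2.\label{eq:eta}
\ee
Thus $\eta^2=2\epsilon$ near four dimensions, and $\eta^3=4/k_\Delta R_*$ in three. Let the relative momentum be ${\bf p}=p_0{\bf P}$ with $p_0=\eta k_\Delta$, and let ${\bf x}=p_0{\bf r}$. At zero total momentum, $2{\cal E}_{\bf p}-2\Delta+V=\eta^4\Delta\,h$, where
\be
h=(P^2-s)^2-s^2\theta(-s)-\int_{\bf Q}\frac{c_d\,e^{i{\bf Q}\cdot{\bf x}}}{Q^2+\sigma^2},\label{eq:h}
\ee
with $s=\mu_*/\eta^2\Delta$ and $\sigma^2=2M/\eta^2\Delta$. The potential in $h$ carries no small factor.

It remains to check that $h$ contains every leading contribution. We separate the loop integrals by momentum region, as is usual for threshold problems \cite{Beneke}, in units $\Delta=k_\Delta=1$. The quasiparticles have momentum $\eta$ and kinetic energy $\eta^4$. A boson of the same momentum has energy $\eta^2$. There are four kinds of contribution.

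(a) One more static exchange, followed by propagation of the pair, multiplies a diagram by $g^2\eta^{-2}\cdot\eta^d\cdot\eta^{-4}\sim1$. These ladders are summed by the resolvent of $h$.

(b) In crossed ladders, vertex corrections and retardation corrections, the loop energy is $\eta^2$. Such a loop has measure $\eta^{d+2}$ and three more propagators of size $\eta^{-2}$, so it costs $g^2\eta^{d-4}\sim\eta^2$. The self-energy from this region is a constant, included in $\Delta$, plus terms of the same relative size. Smaller loop momenta are cut off at $\sigma p_0$. They give a logarithm in $d=4$, and raise the cost to $g^2/\sigma p_0\sim\eta^{3/2}$ in $d=3$.

(c) A loop with momentum of order one costs $g^2\lesssim\eta^2$. The only such terms that must be kept are those in $\Delta$, $\mu_*$ and $M$.

(d) The vertices omitted from Eq.~(\ref{eq:Seff}) are small. The coupling to ${\rm Im}\,\phi$ carries the factor $u_{\bf p}v_{\bf p'}-v_{\bf p}u_{\bf p'}\sim\eta^2$. Annihilation into one boson gives a contact interaction of size at most $g^2$, whereas $V\sim g^2/\eta^2$. The vertices $g^2\varphi^2\bar\gamma\gamma$ and $g^3\varphi^3$ correct $V$ by the relative amounts $g^2\eta^{d-2}$ and $g^4\eta^{d-4}$, which are at most $\eta^4$. The next term in Eq.~(\ref{eq:disp}) is also of relative order $\eta^4$.

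The relative corrections to $h$ are therefore $O(\epsilon)$, up to logarithms, near four dimensions. They are $O(\eta^{3/2})$ in three dimensions.

\section{The spectral weight function at zero temperature\label{sec:T0}}
At $\omega\simeq2\Delta$ and zero momentum, the two parts of $\delta_a$ propagate as free bosons, with propagators $1/\omega$ and $-1/\omega$. They create a singlet pair of quasiparticles with vertices $gu_{\bf p}^2$ and $-gv_{\bf p}^2$. The total amplitude is $g^2(u_{\bf p}^2+v_{\bf p}^2)/\sqrt2\,\omega$, which does not depend on ${\bf p}$. The pair is thus created at ${\bf x}=0$, and for $|\omega-2\Delta|\sim\eta^4\Delta$
\be
A_{aa}(\omega,0)=\frac{g^4p_0^d}{8\Delta^2}\,\langle0|\,\delta(\omega-2\Delta-\eta^4\Delta h)\,|0\rangle,\label{eq:A}
\ee
where $|0\rangle$ is the position state ${\bf x}=0$. For the phase fluctuation the vertex is $u_{\bf p}^2-v_{\bf p}^2\sim\eta^2$. Its spectral function in this window is smaller by $\eta^4$, up to logarithms, so the structure found below has amplitude character.

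If the potential is dropped and $s>0$, Eq.~(\ref{eq:A}) reproduces the Gaussian edge $(\omega-2\Delta)^{-1/2}$. With the potential, a normalized $s$-wave bound state $h\chi=-\beta\chi$ gives a pole $Z\,\delta(\omega-2\Delta+E_b)$, where
\be
E_b=\beta\eta^4\Delta,\qquad Z=\frac{g^4p_0^d\,|\chi(0)|^2}{8\Delta^2}.\label{eq:pole}
\ee

We next find the width of the lowest bound state. It cannot emit phonons and remain a pair. A total momentum $p_0{\bf K}$ adds to $h$ the term $K^2(P^2-s)/2+K^4/16+({\bf P}\cdot{\bf K})^2$, which is at least $-|s|K^2/2+K^4/16$. Recoil can therefore lower the energy only for $K=O(1)$, and by $O(\eta^4K^2\Delta)$. Phonons with this total momentum cost at least $p_0K\sqrt{M/4m}\sim\eta^{4-d/2}K\Delta$, which is much larger.

The leading decay is annihilation into two bosons with momenta $\pm{\bf q}$ and $b_{\bf q}=\Delta$. One quasiparticle emits the first boson, with vertex $-gu_0v_{\bf q}$ and energy denominator $-E_{\bf q}$. The two quasiparticles then annihilate into the second boson, with vertex $gu_0u_{\bf q}$. Either quasiparticle and either boson can act first, and the four terms add for a singlet. Since $e_{\bf q}=2\Delta$, the amplitude is
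\be
\frac{4g^2u_0^2u_{\bf q}v_{\bf q}}{E_{\bf q}}=\frac{g^2\Delta}{E_{\bf q}^2}=\frac{g^2}{5\Delta}.
\ee
The golden rule, with a factor $1/2$ for identical bosons, gives the full width
\be
\Gamma_0=\pi p_0^d|\chi(0)|^2\frac{g^4N(2\Delta)}{25\Delta^2}=\frac{8\pi}{25}N(2\Delta)\,Z.\label{eq:Gamma}
\ee
Here $N(e)=\int_{\bf k}\delta(e-e_{\bf k})$. The ratio $\Gamma_0/E_b$ is of order $\eta^{8-d}$. The line is a Lorentzian of height $25/4\pi^2N(2\Delta)$, which stays finite as $g\to0$. The two-boson background under it requires a fermion triangle and is of order $g^8$.

We first apply these results to the unitary gas near four dimensions. There $\sigma=1$ and $s=\mu/2\epsilon\Delta$, so $s=1/4$ at unitarity. For $s\ge0$,
\be
h=(P^2-s)^2-\frac{4K_1(x)}{x},\label{eq:h4}
\ee
with $K_1$ the modified Bessel function. The spectrum of $h$ is analyzed in Appendix~\ref{app:B}, and it has three consequences.

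(i) At unitarity there is exactly one $s$-wave bound state. It is the ground state of $h$, and $1/4<\beta<0.36$. The Higgs mode therefore lies at $\omega_H=2\Delta-E_b$, where to leading order
\be
E_b=4\beta\epsilon^2\Delta,\qquad \epsilon^2\Delta<E_b<1.44\,\epsilon^2\Delta.\label{eq:main}
\ee
Its weight and width are
\be
Z=\frac{8\pi^2w}{m^2}\epsilon^4,\qquad \Gamma_0=\frac{32\pi w}{25}\epsilon^4\Delta,\label{eq:ZG}
\ee
where $w=16\pi^2|\chi(0)|^2$ is a finite number larger than $0.41$. After a weak quench the amplitude oscillates at $\omega_H$ for a number of periods of order $\epsilon^{-4}$.

(ii) The Gaussian divergence is removed. At leading order the continuum part of Eq.~(\ref{eq:A}) vanishes at threshold at least as fast as $(\omega-2\Delta)^{1/2}$. In the units that define $w$, the whole Gaussian weight between $2\Delta$ and $2\Delta+E_b$ is $(s+\sqrt\beta)^2/2<0.37$. The bound state alone carries more than this.

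(iii) The bound state exists for every fixed $s\ge0$, and it survives past $\mu=0$ on the BEC side. It merges with the continuum at
\be
\mu_c=-\alpha_c\,\epsilon\Delta,\qquad 0.3<\alpha_c\le1.\label{eq:muc}
\ee
By contrast, both the divergent edge and the branch of Ref.~\cite{Kurkjian} disappear at $\mu=0$ in the Gaussian theory.

We now turn to three dimensions, with $\nu=0$ and $k_FR_*\gg1$. The density is $k_F^3/3\pi^2=2\Delta^2/g^2$ at leading order. Together with Eqs.~(\ref{eq:gap}) and (\ref{eq:eta}) this gives
\be
\eta^4=\frac{(96\pi)^{1/3}}{k_FR_*},\qquad \sigma^2=\frac{B(\frac34,\frac34)}{2\pi}\,\eta\simeq0.27\,\eta,
\ee
where $B$ is the beta function. Also $s=O(\eta)$, because $\mu_*=O(g^2)$. The potential is $-e^{-\sigma x}/x=-1/x+\sigma+O(\sigma^2x)$. Hence
\be
E_b=\frac{(96\pi)^{1/3}\Delta}{k_FR_*}\big[\beta_3-\sigma+O(\eta)\big],\label{eq:3d}
\ee
where $-\beta_3$ is the ground-state energy of $P^4-1/x$.

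The trial function $e^{-a^2x^2/2}$ has energy $15a^4/4-2a/\sqrt\pi$, whose minimum gives $\beta_3>0.357$. In the other direction, $P^4\ge2cP^2-c^2$ for any $c>0$, and the hydrogen problem gives $2cP^2-1/x\ge-1/8c$. Taking $c^3=1/16$ we get $\beta_3\le3\cdot16^{-2/3}<0.473$. Therefore
\be
2.39<\lim_{k_FR_*\to\infty}k_FR_*\frac{E_b}{\Delta}<3.17.
\ee
The ground state is positive in momentum space, so $\chi(0)\neq0$ and the mode appears in $A_{aa}$. Eq.~(\ref{eq:Gamma}) gives $\Gamma_0=(4\sqrt2\pi/25)|\chi(0)|^2\eta^9\Delta$, so that $\Gamma_0/E_b\propto(k_FR_*)^{-5/4}$.

\section{The spectral weight function at finite temperature\label{sec:T}}
In the collisionless theory the edge at zero momentum keeps its exponent at nonzero temperature \cite{Dyke}. A thermal width must come from collisions. We calculate it for the unitary gas near four dimensions, in the range
\be
\epsilon\Delta\ll T\ll\Delta/\ln(1/\epsilon).\label{eq:window}
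\ee
The upper limit makes activated processes smaller than any power of $\epsilon$. These are collisions with thermal quasiparticles and the absorption of one boson by a free quasiparticle, which needs $b_{\bf q}=2\Delta/3$. The lower limit makes the thermal bosons free particles, with momenta much larger than $p_0$.

A thermal boson then scatters from each quasiparticle separately, as from a particle at rest, and breaks the bound state. Interference between the two quasiparticles is suppressed by the form factor of $\chi$. The width is thus twice the scattering rate of one quasiparticle. The corresponding process for acoustic phonons was studied in Ref.~\cite{Castin}.

Let the boson go from ${\bf q}$ to ${\bf q}'$, and put ${\bf Q}={\bf q}-{\bf q}'$, $b=b_{\bf q}$, $b'=b_{\bf q'}$ and $c=\hat{\bf q}\cdot\hat{\bf q}'$. The direct and crossed diagrams give
\bea
{\cal A}&=&g^2\big[v_{\bf Q}v_0\,G_{11}(\Delta+b,{\bf q})\nn\\
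&&\quad+\,u_{\bf Q}u_0\,G_{22}(\Delta-b',{\bf q}')\big],
\eea
where $G_{11},G_{22}=(\omega\pm e_{\bf k})/(\omega^2-E_{\bf k}^2)$. For $b\ll\Delta$,
\bea
G_{11}&\simeq&\frac1{2b}+\frac9{4\Delta},\qquad G_{22}\simeq-\frac1{2b'}+\frac9{4\Delta},\nn\\
u_{\bf Q}u_0,\ v_{\bf Q}v_0&\simeq&\frac12\Big(1\pm\frac{e_{\bf Q}}{2\Delta}\Big).
\eea
Energy conservation gives $b-b'=e_{\bf Q}^2/2\Delta$, with $e_{\bf Q}\simeq4b(1-c)$. The terms of order $1/b$ cancel, and
\be
{\cal A}=\frac{g^2}{4\Delta}\,(-3+20c-8c^2).
\ee
In four dimensions $\langle c^2\rangle=1/4$ and $\langle c^4\rangle=1/8$, so $\langle{\cal A}^2\rangle=129g^4/16\Delta^2$. We also have $g^2\int_{\bf q}=8\epsilon\int b\,db$ and $\int b^2n(1+n)\,db=\pi^2T^3/3$, where $n$ is the Bose distribution. The thermal width is then
\be
\Gamma_T=4\pi\int_{\bf q}\int_{\bf q'}{\cal A}^2n(1+n)\,\delta(b-b')=688\pi^3\frac{\epsilon^2T^3}{\Delta^2}.\label{eq:GT}
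\ee

The soft bosons have only small effects in the range (\ref{eq:window}). Those with $b\lesssim M$ add a fraction $M/T$ to the rate. The Debye-Waller exponent of the line is of order $g^2\int_{\bf q}n\,b_{\bf q}/\omega_{\bf q}^3\sim T/\Delta$. Forward scattering shifts $s$ by an amount of order $(T/\Delta)\ln(T/M)$.

The total width is $\Gamma_0+\Gamma_T$, and $\Gamma_T/E_b=(172\pi^3/\beta)(T/\Delta)^3$. This ratio tends to zero throughout the range (\ref{eq:window}), so the line stays resolved from the continuum. The coefficient is large, however, and the ratio reaches one at $T\approx0.04\Delta$.

\section{Conclusions\label{sec:con}}
We have shown that in two controlled limits the Higgs mode of a resonant Fermi gas is a bound state of two quasiparticles. The attraction that binds it is absent from the Gaussian theory, and it changes the spectral function near $2\Delta$ at leading order. The threshold divergence gives way to an isolated line whose width is parametrically smaller than its distance from the continuum. The line has amplitude character, and near four dimensions it persists to negative chemical potential. Lorentz invariance is not needed for any of this.

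The reduction to Eq.~(\ref{eq:h}) rests on diagrammatic power counting, and the bounds on the spectrum of $h$ are rigorous. The results are asymptotic. Setting $\epsilon=1$ in Eq.~(\ref{eq:main}) would give $E_b>\Delta$, whereas the frequency measured at a broad resonance is close to $2\Delta$ \cite{Dyke}. Higher orders must be important there, and we have not established binding for that case. We have also not treated temperatures near $T_c$. The controlled three-dimensional prediction is Eq.~(\ref{eq:3d}), although its corrections fall slowly with $k_FR_*$. It could be tested at a narrow resonance by comparing the response to an interaction modulation with the pair-breaking threshold.

\appendix
\section{The minimum of the quasiparticle band\label{app:A}}
We set $\Delta_0=1$. At order $g^2$ the Nambu self-energy is diagonal \cite{NS2}, with
\be
\Sigma_{11}(\omega,{\bf p})=g^2\int_{\bf q}\frac{v_{\bf p+q}^2}{\omega-E_{\bf p+q}-b_{\bf q}}\label{eq:Sigma}
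\ee
and $\Sigma_{22}(\omega,{\bf p})=-\Sigma_{11}(-\omega,{\bf p})$. The quasiparticle pole satisfies
\be
\omega=\frac{\Sigma_{11}+\Sigma_{22}}2+\sqrt{1+\Big(e_{\bf p}-\mu+\frac{\Sigma_{11}-\Sigma_{22}}2\Big)^2}.\nn
\ee
Writing $\Sigma_{jj}(1,{\bf p})\simeq A_j+B_je_{\bf p}$, we obtain Eq.~(\ref{eq:disp}) with
\be
\mu_*=\mu-\tfrac12(A_1-A_2)-\tfrac12(B_1+B_2).\label{eq:mustar}
\ee
We expand Eq.~(\ref{eq:Sigma}) in ${\bf p}$ at fixed boson momentum ${\bf q}$. The resulting integrands are $O(q^{-2})$ at small $q$, so the integrals converge in $d=3$ and $d=4$. The dressing of the boson at $b_{\bf q}\lesssim M$ then matters only at higher order, and $A_j,B_j=O(g^2)$.

In $d=4$ let $F_j(e,b)=v^2(e)/[a_j(e)+b]$, with $a_{1,2}=E\mp1$. Since $g^2\int_{\bf q}=2\epsilon\int e\,de$ and $\nabla^2=(2/m)(e\partial_e^2+2\partial_e)$,
\bea
A_j&=&(-1)^j\,2\epsilon\int_0^\infty de\;eF_j,\nn\\
B_j&=&(-1)^j\,\epsilon\int_0^\infty de\,(e^2\partial_e^2+2e\partial_e)F_j,
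\eea
where $b=e/2$ is set after differentiation. In terms of the total derivative ${\cal D}=\partial_e+\partial_b/2$,
\be
(e^2\partial_e^2+2e\partial_e)F_j={\cal D}\big[e^2({\cal D}-\partial_b)F_j\big]-\frac{ev^2a_j}{(a_j+b)^3}.\nn
\ee
The bracket vanishes at infinity. At $e=0$ it vanishes for $j=2$, but it equals $1$ for $j=1$, because $F_1\simeq1/2b$. The remaining integrals become rational in $t=E-e$, for which $a_{1,2}+b=(1\mp t)(3\mp t)/4t$. We find
\bea
A_1&=&\epsilon\big(2-8\ln\tfrac32\big),\quad B_1=\epsilon\big(8\ln\tfrac32-\tfrac83+1\big),\nn\\
A_2&=&\epsilon\big(8\ln\tfrac43-2\big),\quad B_2=\epsilon\big(8\ln\tfrac43-\tfrac73\big).
\eea
Eq.~(\ref{eq:mustar}) then gives $\mu_*=\mu$ at this order.

The last term in $B_1$ is the boundary term. It is lost if the boson propagator is expanded in ${\bf p}$ at fixed fermion momentum ${\bf k}$. For example, $\int_{k<\Lambda}d^4k/({\bf k-p})^2=\pi^2(\Lambda^2-p^2/2)$, while the expanded integrand has no $p^2$ term after angular averaging. Omitting the boundary term gives exactly the value $\mu+\epsilon\Delta_0/2$ of Refs.~\cite{NS2,NS3}, and we attribute the difference to it. That value would correspond to $s=1/2$ at unitarity. The existence of the bound state and its scaling with $\epsilon$ hold for either value.

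\section{The spectrum of $h$ in four dimensions\label{app:B}}
The attraction has a positive kernel in momentum space. By the Perron-Frobenius theorem the ground state is positive there, and is an $s$ wave. For an $s$-wave function $f(y)$ with $y=P^2$, the angular average of $h\chi=-\beta\chi$ is
\be
D(y)f(y)=\int_0^\infty y'dy'\,k(y,y')f(y'),\label{eq:rad}
\ee
where $D=(y-s)^2-s^2\theta(-s)+\beta$ and
\be
k(y,y')=\frac{2}{1+y+y'+\sqrt{(1+y+y')^2-4yy'}}.
\ee
The same kernel occurs in the Euclidean ladder equation \cite{Schwartz}. It is positive as an operator, since $K_1>0$. It decreases in each variable, and $k(y,0)=1/(1+y)$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $D^{-1/2}kD^{-1/2}$ on $L^2(y\,dy)$. By the Birman-Schwinger principle \cite{RS}, the number of $s$-wave levels below $-\beta$ equals the number of $\lambda_j>1$.

\emph{General bounds.} Fix $y_0\ge0$ and put $a(y)=k(y,y_0)/\sqrt{k(y_0,y_0)}$. The Cauchy-Schwarz inequality shows that $k'(y,y')=k(y,y')-a(y)a(y')$ is again a positive operator. Hence
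\be
\lambda_1\ge\Lambda(y_0)=\int_0^\infty\frac{y\,a^2\,dy}{D},\quad
\lambda_2\le\int_0^\infty\frac{y\,k'(y,y)\,dy}{D}.\label{eq:low}
\ee

For an upper bound on $\lambda_1$, note that $(1-ky)(1-ky')=k$. With $u=1/(1+y')$ this becomes
\be
u=k+\frac{k^3y}{1-ky-k^2y}.
\ee
The right side is a power series in $k$ with nonnegative coefficients. At fixed $y$, the kernel $k$ is therefore an increasing concave function of $u$ that vanishes at $u=0$. Define
\be
m_n=\int_0^\infty\frac{y\,k(y,y_0)\,dy}{(1+y)^nD},\qquad n=0,1,
\ee
and $m_*=\max\{m_0,(1+y_0)m_1\}$. Jensen's inequality gives
\be
\int_0^\infty y'dy'\,\frac{k(y,y')\,k(y',y_0)}{D(y')}\le m_*\,k(y,y_0).\nn
\ee
By the Schur test, $\lambda_1\le m_*$.

\emph{The binding energy at $s=1/4$.} The substitution $y=(z-1)(z+y_0)/z$, with $z\ge1$, gives $k(y,y_0)=1/(z+y_0)$. Put $\zeta=s+i\sqrt\beta$, so that $1/D=\beta^{-1/2}\,{\rm Im}\,(y-\zeta)^{-1}$. Let $z_\pm$ be the roots of $(z-1)(z+y_0)=\zeta z$, and let $L_\pm=\ln(1-z_\pm)$. Partial fractions give
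\bea
\Lambda(1)&=&\frac{3+\sqrt5}{2\sqrt\beta}\,{\rm Im}\sum_\pm\Big[\frac{2(\ln2-L_\pm)}{1+z_\pm}+\frac{L_\pm}{z_\pm}\Big],\nn\\
m_0&=&\frac{{\rm Im}\,\Phi(\zeta)}{\sqrt\beta},\quad
m_1=\frac1{\sqrt\beta}\,{\rm Im}\,\frac{\Phi(\zeta)-\Phi(-1)}{1+\zeta},\qquad
\eea
where $\Phi(\zeta)=-\ln(-\zeta)+\sum_\pm L_\pm/z_\pm$.

For $\beta=1/4$ and $y_0=1$ the roots are $1.1018+0.2820i$ and $-0.8518+0.2180i$. They give $\Lambda(1)=1.03>1$.

For $\beta=0.36$ and $y_0=3/2$ the roots are $1.0694+0.2686i$ and $-1.3194+0.3314i$. Then $\Phi(\zeta)=-1.7324+0.5935i$ and $\Phi(-1)=-2.2190$. This gives $m_0=0.989$ and $(1+y_0)m_1=0.975$, so $\lambda_1<1$. The ground state therefore has $1/4<\beta<0.36$.

\emph{Uniqueness and the threshold.} Now take $y_0=s=1/4$. Then $k'(y,y)$ has a double zero at $y=s$, and for every $\beta>0$
\be
\lambda_2\le\int_0^\infty\frac{y\,[k(y,y)-a(y)^2]}{(y-s)^2}\,dy\simeq0.44<1.\label{eq:N}
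\ee
The two terms can be integrated separately as finite parts, using the variables $\sqrt{1+4y}$ and $z$. The first is $12\sqrt2\ln(1+\sqrt2)-16\ln2-4=-0.133$, and the second is $-0.571$. There is thus only one $s$-wave bound state.

Let $G$ be the resolvent of $h$ at energy $-\beta$, and let $G'$ be the resolvent with $k$ replaced by $k'$. By Eq.~(\ref{eq:N}) the Born series for $G'$ converges uniformly as $\beta\to0$. All the kernels are analytic at $y=s$, so the matrix elements below have expansions in $\sqrt\beta$. In particular $X=\langle a|G'|a\rangle=\pi s\,k(s,s)/\sqrt\beta+O(1)$.

The source in Eq.~(\ref{eq:A}) is the constant function $1=a/a(s)+r$, where $r(s)=0$. The elements $\langle a|G'|r\rangle$ and $\langle r|G'|r\rangle$ stay finite as $\beta\to0$, apart from a real ultraviolet constant in the latter. From
\be
G=G'+\frac{G'|a\rangle\langle a|G'}{1-X}
\ee
we see that $\langle1|G|1\rangle$ is a real constant plus $O(\sqrt\beta)$. Continuing to $\beta<0$ gives the threshold law stated in (ii).

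\emph{The weight.} In terms of the positive ground state, $w=W^2/\int yf^2dy$ with $W=\int yf\,dy$. Since $k\le1/[1+\max(y,y')]$, Eq.~(\ref{eq:rad}) shows first that $Df$ is bounded, and then that $Df=O(\ln y/y)$. So $W$ is finite and $Df\le W/(1+y)$. Using $y/(1+y)^2\le1/4$ and $\beta>1/4$,
\be
\frac1w\le\frac14\int_0^\infty\frac{dy}{D^2}<\frac\pi2+\arctan\frac12+\frac25,
\ee
which gives $w>0.41$.

\emph{Other couplings.} For $s\ge0$ the bound $\Lambda(s)$ diverges as $\beta\to0$, so a bound state always exists. For $s=-\alpha/2<0$ and $\beta\to0$ we have $D=y(y+\alpha)$, and $\lambda_1$ decreases strictly with $\alpha$. The general bounds with $y_0=0$ give
\be
\frac{\ln(1/\alpha)-1+\alpha}{(1-\alpha)^2}\le\lambda_1\le\frac{\ln\alpha}{\alpha-1}.
\ee
The left side is $1.03$ at $\alpha=0.3$, and the right side is $1$ at $\alpha=1$. Since $\mu=-\alpha\epsilon\Delta$, this proves Eq.~(\ref{eq:muc}).

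\end{document}
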